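\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1.}\ }{\hfill\rule{1ex}{1.4ex}\par\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\varrho}
\newcommand{\Fcal}{\mathcal{F}}

\begin{document}

\title{A short proof of the transience criterion for random walk
in a Markovian environment on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give an elementary proof of the conditions of Barbour \& Collevecchio for the
transience and recurrence of a random walk on a Galton--Watson tree whose weights are
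driven by a Markov chain along rays. We first treat i.i.d.\ weights, and obtain the
transience criterion of Lyons \& Pemantle from one application of Fatou's lemma to the
recursion for the escape probability. We then carry the argument over to the Markovian
environment, where it gives somewhat more than the original theorem. Large deviations,
regeneration and embedded branching processes are not needed.

\section{Introduction}

Whether a random walk on a randomly weighted Galton--Watson tree is transient depends on
the moments, of orders $\lambda\in[0,1]$, of the product of the weights along a ray. For
i.i.d.\ weights, this was shown by Lyons \& Pemantle~\cite{LP92}. Barbour \&
Collevecchio~\cite[Theorem~3.6]{BC} gave a corresponding theorem for weights driven by a
Markov chain on a general state space. Our purpose is to give a short proof of their
theorem.

The difficult half is transience. In~\cite{LP92}, and in the extension to marked trees by
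Faraud~\cite{Far}, it is derived from the Cram\'er--Chernoff theorem, a minimax identity,
percolation and a flow criterion; see~\cite{MP} for the connection with multiplicative
chaos. The proof in~\cite{BC}, the only one that we know for the Markovian theorem,
constructs regeneration events and an embedded branching process. It then combines uniform
and sample path large deviation principles \cite{DS,DZ} with Varadhan's lemma, and solves
a variational problem.

We start instead from recurrence, and produce the exponent~$\lambda$ directly.
If~$\beta$ is the escape probability of a slightly killed walk, the function
$t\mapsto\E[t\beta/(1+t\beta)]$ increases, but no faster than~$t$. Near a suitably chosen
point, it is therefore almost bounded below by a multiple of~$t^\lambda$ that agrees with
it there, for some $\lambda\in[0,1]$. Recurrence makes the recursion for~$\beta$
asymptotically linear near this point, and Fatou's lemma then bounds the moment of
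order~$\lambda$.

The ingredients have precedents. The recursion is standard; see, for example, \cite{HS}
or~\cite{Rou}. Extracting an exponent from limits of ratios of a transform is the way in
which Durrett \& Liggett~\cite{DL} find a necessary condition for the smoothing
transformation to have a fixed point; see also~\cite{AM}. The points that we choose are a
form of the P\'olya peaks of function theory, which Drasin \& Shea \cite{DrS72,DrS76}
studied and applied to convolution inequalities. For the easy half, positive recurrence,
we repeat the first moment argument of~\cite{LP92}.

In Section~\ref{iid}, we present the method for i.i.d.\ weights. In Section~\ref{Markov},
we prove the theorem of~\cite{BC}, as Theorem~\ref{main}. We do not consider the
self-interacting walks of \cite[Section~4]{BC}.

Our notation largely follows~\cite{BC}. The tree is a Galton--Watson tree with root~$\rt$
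and offspring mean $b\in(1,\infty)$. A vertex~$\nu$ has level~$|\nu|$, parent~$\nu^{-1}$
and children $\nu i$, $1\le i\le b(\nu)$, and the root is given an artificial
parent~$\rt^{-1}$. The edge from~$\nu$ to~$\nu i$ carries a weight
$A_{\nu i}\in(0,\infty)$. Given the tree and the weights, the walk~$\bX$ starts at~$\rt$
and moves with probabilities
\begin{equation}\label{walk}
  \omega(\nu,\nu i)=\frac{A_{\nu i}}{1+\sum_jA_{\nu j}},\qquad
  \omega(\nu,\nu^{-1})=\frac1{1+\sum_jA_{\nu j}}.
\end{equation}
It is \emph{recurrent} if it hits~$\rt^{-1}$ almost surely, in almost every environment,
and \emph{transient} otherwise.

Let~$C_\nu$ be the product of the weights on the path from~$\rt$ to~$\nu$, with
$C_\rt=1$. Then~$\bX$ is the walk on the network in which the edge $(\nu^{-1},\nu)$ has
conductance~$C_\nu$. We use two textbook facts about networks \cite[Chapter~2]{LP16}. A
recurrent network remains recurrent if its conductances are decreased (Rayleigh's
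principle), and a network whose conductances have finite sum is positive recurrent.

\section{The i.i.d.\ environment}\label{iid}

Suppose that the vectors $(b(\nu),A_{\nu1},\ldots,A_{\nu b(\nu)})$ are independent and
identically distributed, with any dependence within a vector.

\begin{theorem}\label{thiid}
If\/ $\bX$ is recurrent, then $\E\bigl[\sum_iA_{\rt i}^\lambda\bigr]\le1$ for some
$\lambda\in[0,1]$. In particular, if each weight is distributed as~$A$, given the tree,
and if $\inf_{\lambda\in[0,1]}\E[A^\lambda]>1/b$, then $\bX$ is transient.
\end{theorem}

We begin with some facts that hold in any fixed environment. Put
$$
   f(x):=\frac{x}{1+x},\qquad x\ge0.
$$
This function is increasing and concave, with $f(0)=0$. Hence it is subadditive, and
$f(sx)\ge sf(x)$ for $0\le s\le1$, while $f(sx)\le sf(x)$ for $s\ge1$.

For $0\le\eps\le1$, add~$\eps$ to the denominators in~\eqref{walk}, and kill the walk
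with the remaining probability. Let $\beta_\eps(\nu)$ be the probability that this walk,
started at~$\nu$, never hits~$\nu^{-1}$. It depends only on the weighted subtree rooted
at~$\nu$. By conditioning on the first step, we see that $q:=1-\beta_\eps$ satisfies
$(1+\eps+\sum_iA_{\nu i})\,q(\nu)=1+\sum_iA_{\nu i}\,q(\nu i)q(\nu)$, that is,
\begin{equation}\label{rec}
   \beta_\eps(\nu)=f\Bigl(\eps+\sum_iA_{\nu i}\,\beta_\eps(\nu i)\Bigr).
\end{equation}
In particular, $\eps/2\le\beta_\eps\le1$. Since $q(\nu)$ is a sum over finite paths,
monotone convergence gives $\beta_\eps\downarrow\beta_0$ as $\eps\downarrow0$. Thus
\begin{equation}\label{small}
   \bX\mbox{ recurrent}\quad\Longrightarrow\quad
   \lim_{\eps\downarrow0}\beta_\eps(\rt)=0\quad\mbox{a.s.}
\end{equation}
Next, $f(tf(x))=f(t)f((1+t)x)\ge f(t)f(tx)$, and, for $x_i\ge0$,
$$
   f\Bigl(\sum_ix_i\Bigr)\ \ge\ \frac{\sum_ix_i}{\prod_j(1+x_j)}
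   \ =\ \sum_if(x_i)\prod_{j\ne i}\{1-f(x_j)\}.
$$
With~\eqref{rec}, these give, for all $t>0$,
\begin{equation}\label{key}
   f(t\beta_\eps(\rt))\ \ge\ f(t)\sum_if\bigl(tA_{\rt i}\beta_\eps(\rt i)\bigr)
      \prod_{j\ne i}\bigl\{1-f\bigl(tA_{\rt j}\beta_\eps(\rt j)\bigr)\bigr\}.
\end{equation}
The next proposition supplies the values of~$t$ at which we use this inequality.

\begin{proposition}\label{peak}
For $0<\eps\le1$, let $U_\eps\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with
$U_\eps(t)/t$ nonincreasing. Suppose that $\lim_{\eps\downarrow0}U_\eps(t)=0$ for
each~$t$. Then there are $\lambda\in[0,1]$ and sequences $\eps_k$ and $t_k\to\infty$ such
that, for every $a>0$,
\begin{equation}\label{peaks}
   \lim_{k\to\infty}U_{\eps_k}(at_k)=0\qquad\mbox{and}\qquad
   \liminf_{k\to\infty}\frac{U_{\eps_k}(at_k)}{U_{\eps_k}(t_k)}\ \ge\ a^\lambda.
\end{equation}
\end{proposition}

\begin{pf}{Proof}
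Choose $\eps_k$ with $U_{\eps_k}(e^{2k})\le1/k$. The function
$g_k(x):=\ln U_{\eps_k}(e^x)$ is nondecreasing and $1$-Lipschitz, so
$g_k(x)+(x-2k)^2/(2k)$ attains its minimum over~$\mathbb{R}$ at some~$x_k$. With
$\lambda_k:=(2k-x_k)/k$, minimality reads
$$
   g_k(x_k+s)-g_k(x_k)\ \ge\ \lambda_ks-\frac{s^2}{2k},\qquad s\in\mathbb{R}.
$$
The left hand side is at most $\max\{s,0\}$. Dividing by~$s$, and letting $s\to0$ from
either side, shows that $0\le\lambda_k\le1$, and hence that $k\le x_k\le2k$. Put
$t_k:=e^{x_k}$. Then $U_{\eps_k}(at_k)\le\max\{a,1\}/k$, which gives the first assertion.
For the second, take $s=\ln a$, and pass to a subsequence along which~$\lambda_k$
converges to some~$\lambda$.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{thiid}}
By~\eqref{small} and bounded convergence, Proposition~\ref{peak} applies to
$U_\eps(t):=\E[f(t\beta_\eps(\rt))]$. Given the first generation and its weights, the
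$\beta_\eps(\rt i)$ are independent copies of~$\beta_\eps(\rt)$. Taking expectations
in~\eqref{key}, we thus have
$$
   1\ \ge\ f(t_k)\,\E\Bigl[\sum_i\frac{U_{\eps_k}(A_{\rt i}t_k)}{U_{\eps_k}(t_k)}
        \prod_{j\ne i}\{1-U_{\eps_k}(A_{\rt j}t_k)\}\Bigr].
$$
Since $f(t_k)\to1$, Fatou's lemma and~\eqref{peaks} give
$1\ge\E\bigl[\sum_iA_{\rt i}^\lambda\bigr]$.
\end{pf}

\section{The Markovian environment}\label{Markov}

Let~$\Sigma$ be a Polish space, and let~$K$ be a transition kernel on
$\Sigma':=(0,\infty)\times\Sigma$. Each vertex now has a label
$\Gamma_\nu=(A_\nu,M_\nu)\in\Sigma'$, whose first coordinate is its weight.
Under~$\PP_y$, the root has label~$y$. Given the tree and the labels up to level~$n$, the
vertices~$\nu$ at level~$n$ produce their families independently. The number $b(\nu)$ has
the offspring distribution, and, given also~$b(\nu)$, each $\Gamma_{\nu i}$ has
distribution $K(\Gamma_\nu,\cdot)$. The labels of siblings may be dependent.

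\begin{remark}\label{siblings}
{\rm In this section, we take the joint distribution of the labels of the children
of~$\nu$ to be determined by $\Gamma_\nu$ and~$b(\nu)$. Given the first generation and
its labels, the subtrees rooted at the~$\rt i$ are then independent, with
distributions~$\PP_{\Gamma_{\rt i}}$. The Appendix shows that the results remain true if
the joint distribution also varies with the vertex and with the past.}
\end{remark}

We write $\Gamma_n=(A_n,M_n)$, $n\ge0$, for a Markov chain with kernel~$K$, started
from~$y$ under~$\PP_y$, and we set $C_n:=A_1\cdots A_n$. The hypotheses of~\cite{BC} are
as follows.

\medskip
\noindent{\bf Assumption 1.}
{\sl For some integers $1\le\ell\le N$ and some $\kappa\ge1$, the iterates of~$K$ satisfy
$$
   K^{(\ell)}(x,\cdot)\ \le\ \frac\kappa N\sum_{m=1}^NK^{(m)}(y,\cdot)
   \qquad\mbox{for all }x,y\in\Sigma'.
$$}

\noindent{\bf Assumption 2.}
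{\sl As $c\downarrow0$ and $r\uparrow\infty$, the quantities
$\eta_{c,r}:=1-\inf_y\PP_y(c<A_1\le r)$ decrease to a limit $\eta<1$.}

\medskip
The counterpart of Theorem~\ref{thiid} needs only the first of them.

\begin{proposition}\label{prop}
Suppose that Assumption~1 holds, and that $\bX$ is recurrent under~$\PP_{y_0}$ for
some~$y_0$. Then, for every $r\ge1$, there is a $\lambda\in[0,1]$ such that
\begin{equation}\label{bound}
   \sup_{n\ge0}\,\sup_{y\in\Sigma'}\
    b^n\,\E_y\Bigl[\prod_{i=1}^n(A_i\wedge r)^\lambda\Bigr]\ <\ \infty.
\end{equation}
\end{proposition}

\begin{pf}{Proof}
Replace each weight by its minimum with~$r$, leaving the labels and~$K$ as they are. By
Rayleigh's principle, the walk remains recurrent. In this proof, $A_\nu$, $A_n$, $C_n$
and~$\beta_\eps$ refer to the new weights. Define
$$
   u_\eps(y,t):=\E_y[f(t\beta_\eps(\rt))],\qquad U_\eps(t):=\sup_yu_\eps(y,t).
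$$

We first show that there is a measurable function $h>0$ on~$\Sigma'$ such that
\begin{equation}\label{harnack}
   u_\eps(y,t)\ \ge\ h(y)\,U_\eps(t)\qquad
   \mbox{for all }y\in\Sigma',\ t>0,\ 0<\eps\le1.
\end{equation}
Fix $\eps$ and~$t$, and omit them from the notation. By~\eqref{rec}, we have
$\beta(\rt)\le\eps+r\sum_i\beta(\rt i)$. If the root has a child, an event of probability
$p>0$, we also have $\beta(\rt)\ge f(A_{\rt1}\beta(\rt1))\ge f(A_{\rt1})\beta(\rt1)$.
Apply $x\mapsto f(tx)$ to these two inequalities, and take expectations, to get
\begin{equation}\label{onestep}
   \E_y[pf(A_1)u(\Gamma_1)]\ \le\ u(y)\ \le\ f(t\eps)+br\,\E_y[u(\Gamma_1)]
   \ \le\ (2+br)\,\E_y[u(\Gamma_1)];
\end{equation}
the last step holds because $u\ge f(t\eps/2)\ge f(t\eps)/2$ everywhere. Set
$$
   W:=\frac1N\sum_{m=1}^N\frac{u(\Gamma_m)}{U},\qquad
   \pi:=\prod_{m=1}^N\{pf(A_m)\},\qquad
   \theta:=\frac1{\kappa(2+br)^\ell},
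$$
so that $W$ and~$\pi$ take values in $(0,1]$. Iterating the upper bound
in~\eqref{onestep} $\ell$ times, and using Assumption~1, gives $\theta u(x)\le U\,\E_y[W]$
for all $x$ and~$y$; hence $\E_y[W]\ge\theta$. Iterating the lower bound gives
$u(y)\ge\E_y[\pi u(\Gamma_m)]$ for $1\le m\le N$. Averaging over~$m$, we find that
$$
   \frac{u(y)}U\ \ge\ \E_y[\pi W]\ =\ \int_0^1\E_y[W;\,\pi>s]\,ds
   \ \ge\ \int_0^1\bigl(\theta-\PP_y(\pi\le s)\bigr)^+ds\ =:\ h(y).
$$
The function~$h$ does not depend on $\eps$ or~$t$, and it is positive because $\pi>0$.
This proves~\eqref{harnack}.

We can now argue as in Section~\ref{iid}. By \eqref{harnack} and~\eqref{small},
$U_\eps(t)\le u_\eps(y_0,t)/h(y_0)\to0$ as $\eps\downarrow0$. The two monotonicity
conditions of Proposition~\ref{peak} are preserved by taking suprema, so the proposition
applies to~$U_\eps$. With $\lambda$, $\eps_k$ and~$t_k$ as given there, put
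$$
   \psi(y,a):=\liminf_{k\to\infty}\frac{u_{\eps_k}(y,at_k)}{U_{\eps_k}(t_k)}.
$$
Then $\psi(y,1)\le1$, and $\psi(y,a)\ge h(y)a^\lambda$ by \eqref{harnack}
and~\eqref{peaks}. Taking expectations in~\eqref{key} gives
$$
   u_\eps(y,t)\ \ge\ f(t)\,\E_y\Bigl[\sum_iu_\eps(\Gamma_{\rt i},A_{\rt i}t)
        \prod_{j\ne i}\{1-U_\eps(A_{\rt j}t)\}\Bigr].
$$
Take $\eps=\eps_k$ and $t=at_k$, and divide by $U_{\eps_k}(t_k)$. Fatou's lemma
and~\eqref{peaks} yield $\psi(y,a)\ge b\,\E_y[\psi(\Gamma_1,aA_1)]$. By iteration,
\begin{equation}\label{withh}
   1\ \ge\ \psi(y,1)\ \ge\ b^n\,\E_y[\psi(\Gamma_n,C_n)]
   \ \ge\ b^n\,\E_y[C_n^\lambda\,h(\Gamma_n)]\qquad\mbox{for all $n$ and $y$}.
\end{equation}

It remains to remove the factor~$h$. By Assumption~1, the measures $K^{(\ell)}(x,\cdot)$
are all dominated by a single finite measure. Since $h>0$, we can therefore choose
$\delta>0$ such that $(br)^\ell K^{(\ell)}(x,\{h<\delta\})\le1/2$ for all~$x$. Let
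$v_n:=\sup_yb^n\,\E_y[C_n^\lambda]\le(br)^n$. Split the expectation at time $n+\ell$ into
two parts, using~\eqref{withh} where $h(\Gamma_{n+\ell})\ge\delta$, and the Markov
property at time~$n$ where $h(\Gamma_{n+\ell})<\delta$. This gives
$$
   v_{n+\ell}\ \le\ 1/\delta+v_n/2,
$$
so that $v_n\le\max\{2/\delta,(br)^\ell\}$ for all~$n$.
\end{pf}

Now define
$$
   \Lambda(\lambda):=\limsup_{n\to\infty}\,\sup_{y\in\Sigma'}\,
     \frac1n\ln\E_y[C_n^\lambda].
$$
For $0<c<1<r$ such that $\eta_{c,r}<1$, let $K_{c,r}(y,\cdot)$ be $K(y,\cdot)$
conditioned on $(c,r]\times\Sigma$, and define $\Lambda_{c,r}$ in the same way
as~$\Lambda$, using the kernel~$K_{c,r}$. In~\cite{BC}, these two functions are written
$\Lambda^{(K_{\ln})}$ and $\Lambda^{(Q_{\ln c,\ln r})}$.

\begin{theorem}[Barbour \& Collevecchio]\label{main}
Suppose that Assumption~1 holds, and let the label of the root be arbitrary.
\begin{itemize}
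\item[{\rm(i)}] The walk $\bX$ is transient if Assumption~2 holds and
\begin{equation}\label{cond}
   \limsup_{c\downarrow0,\ r\uparrow\infty}\ \inf_{\lambda\in[0,1]}\Lambda_{c,r}(\lambda)
   \ >\ -\ln b-\ln(1-\eta).
\end{equation}
\item[{\rm(ii)}] The walk $\bX$ is positive recurrent if\/
$\inf_{\lambda\in[0,1]}\Lambda(\lambda)<-\ln b$.
\end{itemize}
\end{theorem}

Proposition~\ref{prop} gives more than part~(i). With part~(ii), it shows at once that the
sharp transition of \cite[Corollary~3.8]{BC} requires no lower bound on the weights.

\begin{corollary}
Suppose that Assumption~1 holds, and that, for some $r<\infty$, we have
$\PP_y(A_1\le r)=1$ for all~$y$. Then $\bX$ is transient if\/
$\inf_{\lambda\in[0,1]}\Lambda(\lambda)>-\ln b$, and positive recurrent if\/
$\inf_{\lambda\in[0,1]}\Lambda(\lambda)<-\ln b$.
\end{corollary}

The proposition can also be used when Assumption~2 fails.

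\begin{example}
{\rm Let the weights themselves be Markov, with $K(x,\cdot)$ exponential of rate
$\max\{x,1\}$. As noted in \cite[Example~3.2]{BC}, Assumption~1 holds, since
$K^{(2)}(x,\cdot)$ has a density between $(1-e^{-1})e^{-w}$ and $2e^{-w}$, but $\eta=1$.
For $y=r=1$ and any $\lambda\in[0,1]$, the expectation in~\eqref{bound} is at least
$\bigl(\int_0^1we^{-w}\,dw\bigr)^n=(1-2/e)^n$. Hence $\bX$ is transient if $b\ge4$.}
\end{example}

\begin{pf}{Proof of Theorem~\ref{main}}
For (i), suppose that $\bX$ is recurrent. Fix $0<c<1<r$ with $\eta_{c,r}<1$, and
take~$\lambda$ from Proposition~\ref{prop}. The measure $K_{c,r}(y,\cdot)$ is at most
$(1-\eta_{c,r})^{-1}K(y,\cdot)$, and is concentrated on labels whose weight is at
most~$r$. The expectation of~$C_n^\lambda$ under this kernel, starting from~$y$, is
therefore at most
$(1-\eta_{c,r})^{-n}\,\E_y\bigl[\prod_{i=1}^n(A_i\wedge r)^\lambda\bigr]$. Thus,
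by~\eqref{bound},
$$
   \inf_{\lambda'\in[0,1]}\Lambda_{c,r}(\lambda')\ \le\ \Lambda_{c,r}(\lambda)
   \ \le\ -\ln b-\ln(1-\eta_{c,r}).
$$
Letting $c\downarrow0$ and $r\uparrow\infty$ contradicts~\eqref{cond}.

For (ii), we follow~\cite{LP92}. Choose $\lambda\in[0,1]$ with $\Lambda(\lambda)<-\ln b$;
then $\lambda>0$, since $\Lambda(0)=0$. The means
$\E_y\bigl[\sum_{|\nu|=n}C_\nu^\lambda\bigr]=b^n\,\E_y[C_n^\lambda]$ are geometrically
small for large~$n$, and each level is finite, so $\sum_\nu C_\nu^\lambda<\infty$ a.s.
Hence $\sum_\nu C_\nu\le\bigl(\sum_\nu C_\nu^\lambda\bigr)^{1/\lambda}<\infty$ a.s.,
and~$\bX$ is positive recurrent.
\end{pf}

\section{Appendix}

Let $\Fcal_m$ be generated by the tree and the labels up to level~$m$. Here we allow the
joint distribution of the labels of the children of~$\nu$ to depend on~$\nu$ and
on~$\Fcal_{|\nu|}$. We compare such an environment with the environment~$\PP^*_y$ in which
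all the children of each vertex~$\nu$ share a single label, drawn from
$K(\Gamma_\nu,\cdot)$.

\begin{proposition}\label{compare}
If\/ $\bX$ is recurrent under~$\PP_y$, then it is recurrent under~$\PP_y^*$.
\end{proposition}

The environment $\PP^*_y$ is as in Remark~\ref{siblings}, and \eqref{bound} involves only
$b$ and~$K$. Hence Proposition~\ref{prop} extends to the present setting, and
Theorem~\ref{main} follows from it as before. The second assertion of
Theorem~\ref{thiid} extends in the same way, on taking $K(y,\cdot)$ to be the same for
all~$y$.

\begin{pf}{Proof of Proposition~\ref{compare}}
For $|\nu|\le n$, let $\gamma_n(\nu)$ be the probability that the walk from~$\nu$ reaches
level~$n$ before~$\nu^{-1}$. Then $\gamma_n=1$ at level~$n$, $\gamma_n$
satisfies~\eqref{rec} with $\eps=0$ at lower levels, and
$\gamma_n(\rt)\downarrow\beta_0(\rt)$. Let~$Y_t$ be the sum of a Poisson$(t)$ number of
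independent standard exponential variables, so that $e^{-tf(s)}=\E[e^{-sY_t}]$. The
functions $L_n(y,t):=\E_y^*[e^{-t\gamma_n(\rt)}]$ thus satisfy
$$
   L_0(y,t)=e^{-t},\qquad L_{n+1}(y,t)=\E_y\bigl[L_n(\Gamma_1,A_1Y_t)^Z\bigr],
$$
where~$Z$ has the offspring distribution, and $Z$, $Y_t$ and~$\Gamma_1$ are independent.

We claim that, for $0\le m\le n$ and any $\Fcal_m$-measurable $t_\nu\ge0$,
$$
   \E_y\Bigl[\prod_{|\nu|=m}e^{-t_\nu\gamma_n(\nu)}\Bigm|\Fcal_m\Bigr]
   \ \le\ \prod_{|\nu|=m}L_{n-m}(\Gamma_\nu,t_\nu).
$$
This is clear for $m=n$. Suppose that it holds for $m+1$. Given~$\Fcal_m$, let
$Y^{(\nu)}$ be distributed as~$Y_{t_\nu}$, independently of each other and of the
environment. By the recursion for~$\gamma_n$, each factor on the left may be replaced by
$\prod_i\exp\{-Y^{(\nu)}A_{\nu i}\gamma_n(\nu i)\}$. Apply the claim for $m+1$ with the
$Y^{(\nu)}$ fixed, and then use the independence of the families. The left hand side is
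thus at most
$$
   \prod_{|\nu|=m}\E_y\Bigl[\prod_{i=1}^{b(\nu)}
       L_{n-m-1}\bigl(\Gamma_{\nu i},A_{\nu i}Y^{(\nu)}\bigr)\Bigm|\Fcal_m\Bigr].
$$
Since $x_1\cdots x_z\le z^{-1}\sum_{i=1}^zx_i^z$ for $z\ge1$ and $x_i\ge0$, and each
$\Gamma_{\nu i}$ has distribution $K(\Gamma_\nu,\cdot)$, the factor indexed by~$\nu$ is at
most $L_{n-m}(\Gamma_\nu,t_\nu)$. This proves the claim. Taking $m=0$ and $t_\rt=1$, and
letting $n\to\infty$, we obtain $\E_y[e^{-\beta_0(\rt)}]\le\E^*_y[e^{-\beta_0(\rt)}]$. If
the left hand side equals~$1$, so does the right.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AM}
G.\ Alsmeyer \& M.\ Meiners (2010).
Fixed points of inhomogeneous smoothing transforms.
{\tt arXiv:1007.4509}

\bibitem{BC}
A.\ D.\ Barbour \& A.\ Collevecchio (2017).
General random walk in a random environment defined on Galton--Watson trees.
{\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\/} {\bf 53}, 1657--1674.
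Statements are numbered as in {\tt arXiv:1402.4163}.

\bibitem{DZ}
A.\ Dembo \& T.\ Zajic (1995).
Large deviations: from empirical mean and measure to partial sums process.
{\it Stoch.\ Procs.\ Applics.\/} {\bf 57}, 191--224.

\bibitem{DS}
J.-D.\ Deuschel \& D.\ W.\ Stroock (1989).
{\it Large deviations\/}. Academic Press, Boston.

\bibitem{DrS72}
D.\ Drasin \& D.\ F.\ Shea (1972).
P\'olya peaks and the oscillation of positive functions.
{\it Proc.\ Amer.\ Math.\ Soc.\/} {\bf 34}, 403--411.

\bibitem{DrS76}
D.\ Drasin \& D.\ F.\ Shea (1976).
Convolution inequalities, regular variation and exceptional sets.
{\it J.\ Analyse Math.\/} {\bf 29}, 232--293.

\bibitem{DL}
R.\ Durrett \& T.\ M.\ Liggett (1983).
Fixed points of the smoothing transformation.
{\it Z.\ Wahrsch.\ verw.\ Gebiete\/} {\bf 64}, 275--301.

\bibitem{Far}
G.\ Faraud (2011).
A central limit theorem for random walk in a random environment on marked
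Galton--Watson trees.
{\it Electronic J.\ Probab.\/} {\bf 16}, 174--215.

\bibitem{HS}
Y.\ Hu \& Z.\ Shi (2007).
A subdiffusive behaviour of recurrent random walk in random environment on a regular tree.
{\it Probab.\ Theory Rel.\ Fields\/} {\bf 138}, 521--549.

\bibitem{LP92}
R.\ Lyons \& R.\ Pemantle (1992).
Random walk in a random environment and first-passage percolation on trees.
{\it Ann.\ Probab.\/} {\bf 20}, 125--136.

\bibitem{LP16}
R.\ Lyons \& Y.\ Peres (2016).
{\it Probability on trees and networks\/}. Cambridge University Press.

\bibitem{MP}
M.\ V.\ Menshikov \& D.\ Petritis (2002).
On random walks in random environment on trees and their relationship with
multiplicative chaos.
{\it Mathematics and computer science II (Versailles, 2002)\/}, 415--422.

\bibitem{Rou}
P.\ Rousselin (2019).
Conductance of a subdiffusive random weighted tree.
{\tt arXiv:1905.00821}

\end{thebibliography}
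\end{document}
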